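\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\def\defn#1{{\sf #1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Red}{Red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On the Hurwitz action beyond affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In finite and in affine Coxeter groups the reduced reflection decompositions of a quasi-Coxeter element form a single Hurwitz orbit. We show that this is false for general Coxeter groups. In fact it characterizes finite and affine type among the irreducible simply-laced groups with three commuting simple reflections, and among the groups whose diagram is a tree with an odd label and at least nine vertices. In all other groups of these classes, for instance in type $E_{10}$, some quasi-Coxeter element is a Coxeter element of a proper reflection subgroup. We also construct a quasi-Coxeter element with two inequivalent reduced decompositions which both generate the whole group.
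\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The braid group $\mathcal B_m$ acts on the $m$-tuples of elements of any group by
$$\sigma_i\cdot (g_1,\dots, g_m)=(g_1,\dots, g_{i-1}, g_i g_{i+1}g_i^{-1},g_i,g_{i+2},\dots, g_m).$$
This is the \defn{Hurwitz action}. It preserves the product of a tuple, the subgroup generated by its entries, and the multiset of their conjugacy classes in that subgroup.

Let $(W,S)$ be a Coxeter system of finite rank $n$ with set of reflections $T$. For $w\in W$ let $\Red_T(w)$ be the set of \defn{reduced reflection decompositions} of $w$, that is, of the shortest tuples of reflections with product $w$. In the dual approach of Bessis \cite{Bes03}, Hurwitz moves take the place of the braid relations, so that transitivity on $\Red_T(w)$ is the counterpart of Matsumoto's theorem. It is a basic problem of the theory to find the elements for which this \defn{dual Matsumoto property} holds.

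Two lines of results are known. The first concerns Coxeter elements and is valid in every Coxeter group. Transitivity for Coxeter elements is due to Igusa and Schiffler \cite{IS10}, see also \cite{BDSW14}. It was extended to their prefixes by Hubery and Krause \cite{HK16} in the crystallographic case, and recently by Wegener \cite{Weg26b} in general.

The second line concerns \defn{quasi-Coxeter elements}, the products of $n$ reflections which generate $W$. A quasi-Coxeter element of a parabolic subgroup is called a \defn{parabolic quasi-Coxeter element}. In a finite group these are exactly the elements with one Hurwitz orbit, by a theorem of Baumeister, Gobet, Roberts and Wegener \cite{BGRW17}. Wegener \cite{Weg20} proved that they have one orbit in affine groups as well. Wegener and Yahiatene \cite{WY23} gave uniform proofs for finite and affine Weyl groups and studied quasi-Coxeter elements in arbitrary Coxeter groups; related results and conjectures can be found in \cite{Gob17, DLM22}. To our knowledge it has remained open whether the second line, like the first, extends to all Coxeter groups.

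We show that it does not, and that in large classes of groups it ends exactly at the affine ones. Call a quasi-Coxeter element \defn{ambiguous} if it is also the product, in some order, of the canonical Coxeter generators of a proper reflection subgroup of rank $n$. Such an element has reduced decompositions which generate different subgroups, and hence at least two Hurwitz orbits. Our main result is a converse to the theorems of \cite{BGRW17} and \cite{Weg20}.

\begin{theorem}\label{th:main1}
Let $(W,S)$ be an irreducible simply-laced Coxeter system with three pairwise commuting simple reflections. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $W$ is finite or affine.
\item[(b)] The Hurwitz action on $\Red_T(w)$ is transitive for every quasi-Coxeter element $w$.
\item[(c)] Every reduced reflection decomposition of every quasi-Coxeter element generates $W$.
\item[(d)] $W$ has no ambiguous element.
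\end{enumerate}
\end{theorem}

Thus the dual Matsumoto property for quasi-Coxeter elements holds in type $E_n$ if and only if $n\le 9$. The hypotheses are satisfied by almost all graphs on $n$ vertices as $n\to\infty$. The equivalence also holds for every connected simply-laced diagram without triangles, since such a diagram either has three pairwise non-adjacent vertices or is a path or a cycle. For other labels we prove the following.

\begin{theorem}\label{th:main2}
Let $(W,S)$ be irreducible and neither finite nor affine. Then $W$ has an ambiguous element if its Coxeter diagram $\Gamma$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $\Gamma$ contains a connected affine subdiagram with at least four vertices, and a further vertex with exactly one neighbour in this subdiagram.
\item[(b)] $\Gamma$ is a tree with an odd label on an edge at a vertex of degree at least three.
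\item[(c)] $\Gamma$ is a tree with an odd label and at least nine vertices.
\end{enumerate}
\end{theorem}

By (a), attaching a single pendant vertex to an affine diagram of rank at least four, anywhere and with any label, destroys the conclusion of \cite{Weg20}.

One might still hope for transitivity on those decompositions which generate $W$. The three invariants above do separate the orbits for parabolic quasi-Coxeter elements of finite groups \cite{DL24}, and for reduced decompositions of all elements in type $\widetilde A_n$ \cite{Weg26a}. This weaker statement fails too, even in a crystallographic group.

\begin{theorem}\label{th:main3}
Let $P$ be the Coxeter group whose diagram is a path with labels $4,3,4,3$, and let $W=P*\mathbb Z/2\mathbb Z$. Some quasi-Coxeter element of $W$ has two reduced reflection decompositions which both generate $W$ and have the same multiset of conjugacy classes, but which are not Hurwitz equivalent.
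\end{theorem}

\bigskip
\noindent \textbf{Structure of the paper.} Section \ref{sec:roots} recalls Dyer's description of reflection subgroups, and Section \ref{sec:quasi} collects some facts on quasi-Coxeter elements. All our examples come from one identity between products of four reflections, which is proved in Section \ref{sec:four}. In Section \ref{sec:generation} we transfer it from a reflection subgroup of rank four, in general not a parabolic one, to the whole group. In Section \ref{sec:proof} we locate such subgroups and prove Theorems \ref{th:main1} and \ref{th:main2}. Section \ref{sec:inequivalent} contains the proof of Theorem \ref{th:main3}, and ends with the cases we leave open and with the example of $E_{10}$.

\section{Root systems and reflection subgroups}\label{sec:roots}

Our reference for Coxeter groups is \cite{Hum90}. Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric bilinear form $(\alpha_s\mid\alpha_t)=-2\cos(\pi/m_{st})$, read as $-2$ if $m_{st}=\infty$. Let $\Phi$ be the set of roots and $\Phi^+$ the set of positive roots. A root $\alpha$ satisfies $(\alpha\mid\alpha)=2$, and its reflection is $s_\alpha(v)=v-(v\mid\alpha)\alpha$. For $J\subseteq S$ we write $W_J$, $V_J$ and $\Phi_J$ for the corresponding subgroup, subspace and root system.

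Subdiagrams of the Coxeter diagram $\Gamma$ are always induced, and affine diagrams are connected. An edge with label $m$ has \defn{weight} $2\cos(\pi/m)$. The edge and its weight are called \defn{odd} if $m$ is finite and odd. With $\varphi=(1+\sqrt5)/2$ we put
$$\Omega=\{2\cos(\pi/m)\mid m\ge3\}\cup[2,\infty)=\{1,\sqrt2,\varphi,\sqrt3,\dots\}.$$
All elements of $\Omega$ other than the four listed exceed $1.8$. It follows that $\Omega$ is closed under multiplication, and that for $x\in\Omega$
\begin{equation}\label{eq:omega}
x^2-1\in\Omega\ \text{ if }x\ge\sqrt2,\qquad x(x^2-2)\in\Omega\ \text{ if }x\ge\varphi .
\end{equation}

\begin{theorem}\label{th:dyer}
\cite[Theorem 3.3, Corollary 3.11, Theorem 4.4]{Dye90}
Every reflection subgroup $K\le W$ has a canonical set $\Delta(K)\subseteq\Phi^+$ whose reflections are Coxeter generators of $K$. One has $\Delta(W)=\{\alpha_s\mid s\in S\}$, and the following holds.
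\begin{enumerate}
\item[(a)] Each $\beta\in\Phi^+$ with $s_\beta\in K$ is a non-negative linear combination of $\Delta(K)$.
\item[(b)] If $R\subseteq T$ generates $K$, then each reflection in $K$ is $K$-conjugate to an element of $R$.
\item[(c)] A set $\Pi\subseteq\Phi^+$ equals $\Delta(\langle s_\beta\mid\beta\in\Pi\rangle)$ if and only if $-(\beta\mid\beta')\in\Omega\cup\{0\}$ for all distinct $\beta,\beta'\in\Pi$.
\end{enumerate}
\end{theorem}

\begin{Lemma}\label{le:extreme}
If $\beta\in\Phi_J^+$ and $s\notin J$, then $-(\beta\mid\alpha_s)\in\Omega\cup\{0\}$.
\end{Lemma}

\begin{proof}
All positive roots in the plane spanned by $\beta$ and $\alpha_s$ lie in the cone spanned by these two roots. By Theorem \ref{th:dyer}(a) both belong to $\Delta(\langle s_\beta,s\rangle)$. Now apply part (c).
\end{proof}

Let $J$ be an affine subdiagram. The radical of $V_J$ is spanned by a vector $\delta$ with positive coordinates. For $\theta\in\Phi_J$ there is a root $c\delta-\theta$ with $c\ne0$, and the \defn{translation} $\tau_\theta=s_\theta s_{c\delta-\theta}\in W_J$ acts by
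\begin{equation}\label{eq:translation}
\tau_\theta(x)=x+c\,(x\mid\theta)\,\delta\qquad(x\in V_J).
\end{equation}
If $s\notin J$ has a neighbour in $J$, then $(\gamma\mid\delta)=(\alpha_s\mid\delta)<0$ for all $\gamma\in W_J(\alpha_s)$.

\section{Quasi-Coxeter elements and the Hurwitz action}\label{sec:quasi}

We first state the known positive results in the form in which we use them.

\begin{theorem}\label{th:known}
\cite[Theorem 1.1]{BGRW17}, \cite[Theorem 1.1]{Weg20}
If $W$ is finite or affine and $w$ is a parabolic quasi-Coxeter element, then $\Red_T(w)$ is a single Hurwitz orbit.
\end{theorem}

In these papers the generating decomposition of a quasi-Coxeter element is required to be reduced. This is automatic, by the argument of Carter's lemma \cite[Lemma 3]{Car72}.

\begin{Lemma}\label{le:reduced}
Let $W=\langle s_{\beta_1},\dots,s_{\beta_n}\rangle$, where $n=|S|$. Then $(s_{\beta_1},\dots,s_{\beta_n})$ is a reduced reflection decomposition of its product. If $W$ is irreducible, the $\beta_i$ cannot be divided into two non-empty, mutually orthogonal sets.
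\end{Lemma}

\begin{proof}
The span of the $\beta_i$ is $W$-invariant, so it contains all roots by Theorem \ref{th:dyer}(b). Hence the $\beta_i$ form a basis of $V$. Given a division as in the statement, each root lies in one of the two spans for the same reason, and $\Gamma$ is disconnected.

Embed $V$ isometrically in a finite-dimensional space with a non-degenerate symmetric form, and let the reflections act on it by the same formula. For $w=s_{\beta_1}\cdots s_{\beta_n}$ we have
$$v-w(v)=\sum_{i=1}^n(s_{\beta_{i+1}}\cdots s_{\beta_n}(v)\mid\beta_i)\,\beta_i .$$
So $w(v)=v$ forces $(v\mid\beta_i)=0$ for $i=n,n-1,\dots,1$. The fixed space of $w$ therefore has codimension $n$, and $w$ is not a product of fewer than $n$ reflections.
\end{proof}

In particular both decompositions in the definition of an ambiguous element are reduced.

\begin{Lemma}\label{le:parabolic}
If $W_J$ has an ambiguous element for some $J\subseteq S$, then so does $W$.
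\end{Lemma}

\begin{proof}
Let $K<W_J$ be the proper subgroup in question. Append the elements of $S\setminus J$ to both decompositions. The first one then generates $W$. By Lemma \ref{le:extreme} and Theorem \ref{th:dyer}(c) the second one generates a subgroup with canonical set $\Delta(K)\cup\{\alpha_s\mid s\notin J\}\ne\Delta(W)$.
\end{proof}

\section{Quasi-Coxeter elements in rank four}\label{sec:four}

\begin{Definition}
A \defn{claw} consists of a positive root $\gamma_0$, its \defn{centre}, and three pairwise orthogonal positive roots $\gamma_1,\gamma_2,\gamma_3$, its \defn{leaves}, such that the three \defn{weights} $-(\gamma_0\mid\gamma_i)$ lie in $\Omega$ and at least one of them is odd. It is \defn{wide} if some weight is at least $\varphi$. We write $r_i=s_{\gamma_i}$ and $G=\langle r_0,r_1,r_2,r_3\rangle$.
\end{Definition}

Up to order, a claw which is not wide has weights $(1,1,1)$, $(1,1,\sqrt2)$ or $(1,\sqrt2,\sqrt2)$. In the first two cases $G$ has type $D_4$ and $\widetilde B_3$. This section is devoted to the following statement.

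\begin{Proposition}\label{prop:four}
Consider a claw which is not of type $D_4$ or $\widetilde B_3$. There is a proper reflection subgroup $K<G$ with $\Delta(K)=\{\beta_1,\beta_2,\beta_3,\beta_4\}$ such that $s_{\beta_4}s_{\beta_1}s_{\beta_2}s_{\beta_3}$ is also a product of four reflections which generate $G$.
\end{Proposition}

Denote the weights of $\gamma_1,\gamma_2,\gamma_3$ by $d,a,e$. We number the leaves such that $d$ is odd, $d=1$ whenever $1$ is a weight, and $a\ge e$. Put
$$A=a^2+d^2-2,\qquad B=e^2A-1.$$
For a wide claw we have either $d=1$ and $a\ge\varphi$, or $d\ge\varphi$ and $a\ge\sqrt2$. Hence
\begin{equation}\label{eq:A}
A\ge\varphi\quad\text{if the claw is wide.}
\end{equation}
In the only other case $(d,a,e)=(1,\sqrt2,\sqrt2)$ we have $A=B=1$. Consider the involutions
$$k=r_1r_2,\qquad b=r_0kr_0,\qquad x_1=br_1b,\qquad x_2=br_2b$$
and the roots
$$\beta_1=r_0(\gamma_1),\qquad\beta_2=r_0(\gamma_2),\qquad\beta_3=r_3b(\gamma_1),\qquad\beta_4=r_3x_2(\gamma_3).$$
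Thus
\begin{equation}\label{eq:reflections}
s_{\beta_1}s_{\beta_2}=b,\qquad s_{\beta_3}=r_3x_1r_3,\qquad s_{\beta_4}=r_3x_2r_3x_2r_3 .
\end{equation}

\begin{Lemma}\label{le:identity}
The entries of $(r_3x_2r_3,\ br_3b,\ kr_0k,\ r_0)$ generate $G$, and their product is conjugate in $G$ to $s_{\beta_4}s_{\beta_1}s_{\beta_2}s_{\beta_3}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:reflections} and $x_1x_2=bkb$ we have
$$(x_2r_3)\,s_{\beta_4}s_{\beta_1}s_{\beta_2}s_{\beta_3}\,(r_3x_2)=r_3x_2r_3\,b\,r_3\,x_1x_2=(r_3x_2r_3)(br_3b)(kr_0k)\,r_0 .$$
Let $H$ be generated by the four entries. It contains $kb=(kr_0k)r_0$. Conjugation by $kb$ sends $br_3b$ to $kr_3k=r_3$. So $H$ contains $r_3$, and then $x_2$. The same conjugation sends $x_2$ to $r_2$. Hence $H$ contains $r_2(kr_0k)r_2=r_1r_0r_1$. As $r_0r_1$ has odd order, $r_1\in\langle r_0,r_1r_0r_1\rangle\le H$.
\end{proof}

\begin{Lemma}\label{le:gram}
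The roots $\beta_i$ are positive, and the numbers $c_{ij}=-(\beta_i\mid\beta_j)$ are
\begin{align*}
c_{12}&=0,& c_{13}&=d^2B+2,& c_{14}&=de\,(a^2AB-1),\\
c_{34}&=deA,& c_{23}&=adB,& c_{24}&=ae\,(a^2AB+2A-1).
\end{align*}
\end{Lemma}

\begin{proof}
We have $\beta_1=\gamma_1+d\gamma_0$, $\beta_2=\gamma_2+a\gamma_0$ and $c_{12}=0$. Put $\mu_i=b(\gamma_i)$ for $i=1,2$. Since $b$ negates $\beta_1$ and $\beta_2$, we get the following inner products.
$$\begin{array}{c|ccccc}
&\gamma_1&\gamma_2&\gamma_3&\mu_1&\mu_2\\ \hline
\beta_1&2-d^2&-ad&-de&d^2-2&ad\\
\beta_2&-ad&2-a^2&-ae&ad&a^2-2
\end{array}$$
Therefore
\begin{equation}\label{eq:mu}
\begin{aligned}
\mu_1&=\gamma_1+(d^2-2)\beta_1+ad\,\beta_2=dA\,\gamma_0+(d^2-1)\gamma_1+ad\,\gamma_2,\\
\mu_2&=\gamma_2+ad\,\beta_1+(a^2-2)\beta_2=aA\,\gamma_0+ad\,\gamma_1+(a^2-1)\gamma_2 .
\end{aligned}
\end{equation}
So $(\mu_1\mid\gamma_3)=-deA$ and $(\mu_2\mid\gamma_3)=-aeA$. As $x_2=s_{\mu_2}$, this gives
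\begin{equation}\label{eq:beta}
\beta_3=\mu_1+deA\,\gamma_3,\qquad \beta_4=aeA\,\mu_2+(a^2e^2A^2-1)\gamma_3 .
\end{equation}
These roots are positive. The values of $c_{13},c_{23},c_{14},c_{24}$ follow from \eqref{eq:beta} and the table. Finally $(\mu_1\mid\mu_2)=0$, so that $(\beta_3\mid\beta_4)=(\mu_1\mid\gamma_3+aeA\mu_2)=-deA$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
We check that the five numbers $c_{ij}$ other than $c_{12}$ lie in $\Omega$. If the claw is wide and $e\ge\sqrt2$, then $B>2$ by \eqref{eq:A}, and all five exceed $2$. If $e=1$, then $d=1$. For $a>1.8$ we then have $A>2.2$ and $B>1.2$, and again all five exceed $2$. Three cases remain.
$$\begin{array}{c|ccccc}
(d,a,e)&c_{13}&c_{23}&c_{14}&c_{24}&c_{34}\\ \hline
(1,\sqrt2,\sqrt2)&3&\sqrt2&\sqrt2&6&\sqrt2\\
(1,\varphi,1)&\varphi^2&1&\varphi&3\varphi^2&\varphi\\
(1,\sqrt3,1)&3&\sqrt3&5&9\sqrt3&2
\end{array}$$
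By Theorem \ref{th:dyer}(c) the group $K=\langle s_{\beta_1},\dots,s_{\beta_4}\rangle$ has $\Delta(K)=\{\beta_1,\dots,\beta_4\}$, whereas $\Delta(G)=\{\gamma_0,\dots,\gamma_3\}$ does not contain $\beta_1$. So $K\ne G$, and Lemma \ref{le:identity} completes the proof.
\end{proof}

\begin{remark}
Lemma \ref{le:identity} holds in type $\widetilde B_3$ as well. There $(d,a,e)=(1,\sqrt2,1)$, so $B=0$ and $c_{14}=-1$. It is this one sign which separates the affine case from the others.
\end{remark}

\section{Completing a claw to a generating set}\label{sec:generation}

A claw is called \defn{primitive} if its four reflections belong to a set of $n$ reflections which generates $W$. Our goal here is the following result.

\begin{theorem}\label{th:transfer}
If $(W,S)$ is irreducible and has a primitive wide claw, then $W$ has an ambiguous element.
\end{theorem}

It is not enough to append arbitrary reflections which generate $W$ together with $G$. They may also generate $W$ together with $K$, as happens for the claw in Lemma \ref{le:both}. We first conjugate them by high powers of suitable elements of $G$, as in the classical ping-pong construction of free subgroups.

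Fix a wide claw and keep the notation of Section \ref{sec:four}. Let $V_0$ be the span of the claw and put $D=a^2+d^2+e^2>4$. The leaves span a positive definite subspace, and the Gram determinant of the claw is $4(4-D)<0$. So $V_0$ has signature $(3,1)$ and $V=V_0\oplus V_0^\perp$. A non-zero $G$-invariant subspace of $V_0$ is not orthogonal to all $\gamma_i$, so it contains one of them, and then all of them. Thus $G$ acts irreducibly on $V_0$.

Put $\eta=d\gamma_1+a\gamma_2+e\gamma_3$. Then $(\eta+y\gamma_0\mid\eta+y\gamma_0)=2(y^2-Dy+D)$, which is positive at $y=1$ and negative at $y=2$. Hence the plane $E$ spanned by $\gamma_0$ and $\eta$ contains an isotropic vector
$$v=\eta+(2-z)\gamma_0\quad\text{with }0<z<1 .$$
Let $v^-$ span the other isotropic line of $E$.

\begin{Lemma}\label{le:limit}
There are $g\in G$ and $\lambda>1$ such that $g$ preserves $E$, acts as $-1$ on $V_0\cap E^\perp$, and
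$$\lim_{N\to\infty}\lambda^{-N}g^N(x)=\frac{(x\mid v^-)}{(v\mid v^-)}\,v\qquad\text{for all }x\in V .$$
Moreover $(v\mid\beta_j)<0$ for $1\le j\le4$.
\end{Lemma}

\begin{proof}
The element $r_1r_2r_3r_0$ is the identity on $V_0^\perp$. It acts as $-1$ on $V_0\cap E^\perp$, which consists of the combinations of the leaves orthogonal to $\gamma_0$. It sends $\gamma_0$ to $-\gamma_0-\eta$ and $\eta$ to $D\gamma_0+(D-1)\eta$. On $E$ it therefore has determinant $1$ and trace $D-2>2$. Its eigenvalues there are $\lambda^{\pm1}$ with $\lambda>1$, and the eigenvectors are isotropic. We take for $g$ this element or its inverse.

Put $q=D-4+z=A+e^2-2+z>0$. The inner products of $v$ with $\gamma_1,\gamma_2,\gamma_3,\gamma_0$ are $dz$, $az$, $ez$ and $-q-z$. Hence $(v\mid\beta_1)=-dq$ and $(v\mid\beta_2)=-aq$. From \eqref{eq:mu} we get $(v\mid\mu_1)=d(z-Aq)$ and $(v\mid\mu_2)=a(z-Aq)$. Then \eqref{eq:beta} yields
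$$(v\mid\beta_3)=dC,\qquad (v\mid\beta_4)=e\,(a^2AC-z),$$
where
$$C=z-Aq+e^2Az=(1+A-A^2)-(1-z)(1+e^2A-A).$$
The first summand is at most $0$ by \eqref{eq:A}, so $C<0$.
\end{proof}

\begin{Lemma}\label{le:many}
There are infinitely many vectors $v_i$, each a scalar multiple of a vector in the orbit $G(v)$, such that $(v_i\mid\beta_j)<0$ for all $i,j$, such that $(v_i\mid v_l)<0$ for $i\ne l$, and such that each $v_i$ has a positive coordinate with respect to the simple roots.
\end{Lemma}

\begin{proof}
By irreducibility some $v'\in G(v)$ lies outside $E$. In signature $(3,1)$ two independent isotropic vectors are never orthogonal, so $(v'\mid v^-)\ne0$. The lines $\RR g^N(v')$ thus converge to $\RR v$. They are pairwise distinct, since the component of $v'$ along $v$ is multiplied by $\lambda^N$ and its non-zero component in $V_0\cap E^\perp$ by $\pm1$. Choose the $v_i$ on different ones of these lines, sufficiently close to $v$. The first and the last property hold for $v$, hence for the $v_i$. The $v_i$ are pairwise independent and lie in the same half of the light cone of $V_0$, which gives the second property.
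\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transfer}]
Let $W=\langle G,s_{\rho_5},\dots,s_{\rho_n}\rangle$. If some of the roots $\rho_i$ are orthogonal to $V_0$, then by Lemma \ref{le:reduced} there are $\rho_i\in V_0^\perp$ and $\rho_l\notin V_0^\perp$ with $(\rho_i\mid\rho_l)\ne0$. We replace $\rho_i$ by $s_{\rho_l}(\rho_i)\notin V_0^\perp$. Repeating this, we may assume that no $\rho_i$ is orthogonal to $V_0$.

Each $\rho_i$ may be replaced by any root in $\pm G(\rho_i)$ without changing the generated group. Take $v_5,\dots,v_n$ from Lemma \ref{le:many}, say $v_i\in\RR h_i(v)$ with $h_i\in G$. As $G(v^-)$ spans $V_0$, we can arrange that $(\rho_i\mid h_i(v^-))\ne0$. By Lemma \ref{le:limit} there is a sign for which the roots
$$\rho_i(N)=\pm h_ig^Nh_i^{-1}(\rho_i)$$
satisfy $\lambda^{-N}\rho_i(N)\to\kappa_iv_i$ with $\kappa_i>0$. For $N$ large the roots $\beta_i:=\rho_i(N)$, $5\le i\le n$, are therefore positive, and their inner products with each other and with $\beta_1,\dots,\beta_4$ are less than $-2$.

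By Theorem \ref{th:dyer}(c), $\{\beta_1,\dots,\beta_n\}$ is the canonical set of a reflection subgroup. This subgroup is proper, because $\beta_1=\gamma_1+d\gamma_0$ is not simple. Put
$$w=s_{\beta_4}s_{\beta_1}s_{\beta_2}s_{\beta_3}\,s_{\beta_5}\cdots s_{\beta_n}.$$
By Proposition \ref{prop:four} the first four factors can be replaced by four reflections generating $G$. The resulting $n$ reflections generate $W$, so $w$ is ambiguous.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Throughout this section $(W,S)$ is irreducible. All our primitive claws arise as follows.

\begin{Lemma}\label{le:recognition}
Let $s\in S$ and $W'=W_{S\setminus\{s\}}$. Let $\gamma\in W'(\alpha_s)$ and $h\in W'$, and let $I\subseteq S\setminus\{s\}$ be a set of three elements with $W_I$ finite. Suppose that, after reordering and changing signs, the roots $\gamma$ and $h(\alpha_t)$, $t\in I$, have the inner products of a wide claw. Then $W$ has an ambiguous element.
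\end{Lemma}

\begin{proof}
Applying $h^{-1}$ we may assume $h=1$. The signs can be chosen such that $\gamma$ keeps its sign. The signs of the $\alpha_t$ are constant on each component of $I$. After applying the longest elements of the components with negative sign, these three roots are simple again. The fourth root is still in $W'(\alpha_s)$. It has coordinate $1$ at $\alpha_s$, so it is positive, and its reflection generates $W$ together with $S\setminus\{s\}$. We have found a primitive wide claw, and Theorem \ref{th:transfer} applies.
\end{proof}

From now on we describe claws only up to signs. Each wide claw exhibited below is of the form required in Lemma \ref{le:recognition}.

\begin{proof}[Proof of Theorem \ref{th:main2}(a)]
Let $J$ be the affine subdiagram and $s$ the further vertex. There is a path $p,t,p'$ in $J$ whose ends are not adjacent to $s$. Indeed, if the neighbour of $s$ has degree at least two in $J$, we take it for $t$. Otherwise its removal leaves a tree with at least three vertices. The diagram $J$ has no triangle and its proper subdiagrams are of finite type, so the path has type $A_3$ or $B_3$.

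Put $y=\alpha_t+pp'(\alpha_t)$. This vector is orthogonal to $\alpha_p$ and $\alpha_{p'}$, and $(y\mid\alpha_t)$ equals $2$ or $1$. By \eqref{eq:translation}, the product $\tau$ of $\tau_{\alpha_t}$ and its conjugate by $pp'$ acts on $V_J$ as $x\mapsto x+c(x\mid y)\delta$. So $\gamma=\tau^{-N}(\alpha_s)$ is orthogonal to $\alpha_p$ and $\alpha_{p'}$, while
$$(\gamma\mid\alpha_t)=(\alpha_s\mid\alpha_t)+Nc\,(\alpha_t\mid y)(\alpha_s\mid\delta)$$
is unbounded in $N$. For large $N$ we get a wide claw with centre $\alpha_t$ and leaves $\alpha_p,\alpha_{p'},\gamma$.
\end{proof}

The \defn{bull} is the graph obtained from a path on four vertices by joining a fifth vertex to the two inner ones.

\begin{Lemma}\label{le:graph}
A connected graph with three pairwise non-adjacent vertices contains $A_5$, $D_4$ or the bull as an induced subgraph.
\end{Lemma}

\begin{proof}
Let $Q$ be a shortest path between two of the three vertices. We may assume that $Q$ has three or four vertices, so that the third given vertex $p$ is not on $Q$. Let $t$ be the last vertex outside $Q$ on a shortest path from $p$ to $Q$. If $t=p$, its neighbours on $Q$ are inner vertices, and we find $D_4$ or the bull. Otherwise the predecessor of $t$ has no neighbour on $Q$. If $t$ has two non-adjacent neighbours on $Q$, we find $D_4$. If it has exactly two neighbours on $Q$ and they are adjacent, we find the bull. If it has only one, we find $D_4$ or $A_5$.
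\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}]
The implication (a)$\Rightarrow$(b) is Theorem \ref{th:known}, and (b)$\Rightarrow$(c)$\Rightarrow$(d) follows from Lemma \ref{le:reduced}. So let $W$ be neither finite nor affine. We have to find an ambiguous element.

Suppose that $\Gamma$ contains a bull, with path $s_1,s_2,s_3,s_4$ and fifth vertex $s_5$. Writing $\alpha_i=\alpha_{s_i}$, we have a claw with centre $s_2(\alpha_3)$, leaves $\alpha_1,\alpha_4,\alpha_5$ and weights $(1,1,2)$, and we are done.

Otherwise $\Gamma$ contains $A_5$ or $D_4$. Add vertices to this subdiagram one at a time, keeping it connected. We reach a finite or affine subdiagram $J$ with three pairwise non-adjacent vertices, and a vertex $s$ such that $J\cup\{s\}$ is connected and neither finite nor affine.

\medskip
\noindent\textit{Case 1: $J$ is affine.} Let $\theta_1,\theta_2,\theta_3$ be pairwise orthogonal simple roots of $J$. Since $W_J$ is transitive on $\Phi_J$, some $\gamma\in W_J(\alpha_s)$ has $(\gamma\mid\theta_1)=-1$. By \eqref{eq:translation}, applying a high power of $\tau_{\theta_2}\tau_{\theta_3}$ to $\gamma$ preserves this inner product and makes those with $\theta_2$ and $\theta_3$ large in absolute value. This gives the centre of a wide claw with leaves $\theta_1,\theta_2,\theta_3$.

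\medskip
Now let $J$ be finite. If $s$ has only one neighbour in $J$, then the tree $J\cup\{s\}$ properly contains a diagram of type $\widetilde D$ or $\widetilde E$, and Theorem \ref{th:main2}(a) applies. So we assume that $s$ has at least two neighbours in $J$.

\medskip
\noindent\textit{Case 2: $J$ has type $D$ or $E$.} Let $\theta_0$ be the simple root at the branch vertex. In each of the three arms choose a non-empty segment starting next to the branch vertex, and let $\theta_1,\theta_2,\theta_3$ be the sums of the simple roots in these segments. The four roots $\theta_i$ are the images of the simple roots of the subdiagram $D_4$ under one element of $W_J$. Put $l_i=-(\alpha_s\mid\theta_i)$.

If all neighbours of $s$ lie in one arm, we can achieve $(l_0,l_1,l_2,l_3)=(0,2,0,0)$. The centre $s_{\theta_1}(\theta_0)$ and the leaves $\theta_2,\theta_3,\alpha_s$ form a claw with weights $(1,1,2)$.

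Otherwise we can achieve that all $l_i\le1$ and that two of them equal $1$. After renumbering the arms, either $l_0=l_1=1$, or $l_0=0$ and $l_1=l_2=1$. We take the leaves $\theta_1,\theta_2,\theta_3$ and, respectively, the centre
$$s_{\theta_0}s_{\theta_1}(\alpha_s)=\alpha_s+2\theta_0+\theta_1\qquad\text{or}\qquad s_{\theta_0}s_{\theta_1}s_{\theta_2}(\alpha_s)=\alpha_s+2\theta_0+\theta_1+\theta_2 .$$
The weights are $(1,l_2+2,l_3+2)$ and $(1,1,l_3+2)$.

\medskip
\noindent\textit{Case 3: $J$ has type $A_{N-1}$.} Here $N\ge6$. Let $s_1,\dots,s_{N-1}$ be the vertices of $J$, with simple roots $\alpha_i=\ve_i-\ve_{i+1}$. Define $\nu_1\ge\dots\ge\nu_N=0$ by $\nu_i-\nu_j=-(\alpha_s\mid\ve_i-\ve_j)$. This sequence takes each of the values $0,1,\dots,\nu_1$, and $\nu_1\ge2$ is the number of neighbours of $s$ in $J$.

Let $\nu_1\ge3$. It suffices to find three disjoint pairs of positions at which the differences of the values are $1$, at least $2$, and non-zero. The corresponding roots are then the leaves of a wide claw with centre $\alpha_s$. Set aside one position for each of the values $0,1,2,3$. If two of the other positions carry different values, use them together with the pairs of values $\{1,2\}$ and $\{0,3\}$. If not, all other positions carry the same value $\nu\le4$. For $\nu\le3$ pair three copies of $\nu$ with the three other values among $0,1,2,3$. For $\nu=4$ use $\{0,1\}$, $\{2,4\}$ and $\{3,4\}$.

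Let $\nu_1=2$. If both $0$ and $2$ occur at least twice, the centre $\ve_2-\ve_{N-1}$ and the leaves $\alpha_1,\alpha_{N-1},\alpha_s$ form a claw with weights $(1,1,2)$. Otherwise, after reversing the path if necessary, the neighbours of $s$ are $s_1$ and some $s_j$. As $J\cup\{s\}$ is not affine, $j<N-1$. For $j\ge3$ we apply Theorem \ref{th:main2}(a) to the cycle $s,s_1,\dots,s_j$ and the vertex $s_{j+1}$. For $j=2$ the root
$$s_2\,s\,s_1s_2s_3(\alpha_4)=\alpha_1+3\alpha_2+\alpha_3+\alpha_4+2\alpha_s$$
is the centre of a claw with leaves $\alpha_5,\alpha_3,\alpha_1$ and weights $(1,2,3)$. Here Lemma \ref{le:recognition} is used with $s_4$ in the role of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}(b) and (c)]
Let $\Gamma$ be a tree which is neither finite nor affine, and assume that $W$ has no ambiguous element. By part (a), $\Gamma$ has no affine subdiagram with four or more vertices.

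\medskip
\noindent\textit{Step 1: both ends of an odd edge have degree at most two.} Suppose that an odd edge ends in a vertex $t_0$ of larger degree. Together with any two other edges at $t_0$ it forms a claw of simple roots. By Proposition \ref{prop:four} and Lemma \ref{le:parabolic}, and since $\widetilde B_3$ is excluded, all labels at $t_0$ are $3$. The tree is not simply-laced, as it would then contain a diagram $\widetilde D$ or $\widetilde E$. Take a shortest path $t_0,\dots,t_{j+1}$ whose last edge has a label $m\ge4$, and two neighbours $p,p'\ne t_1$ of $t_0$. For $m=4$ these vertices form $\widetilde B_{j+3}$. For $m\ge5$ there is a wide claw with centre $t_j\cdots t_1(\alpha_{t_0})=\alpha_{t_0}+\dots+\alpha_{t_j}$ and leaves $\alpha_p,\alpha_{p'},\alpha_{t_{j+1}}$. Both are impossible. This proves (b).

\medskip
\noindent\textit{Step 2: if $s_0s_1$ is an odd edge with at least three vertices beyond $s_1$, then it extends to a path $s_0,\dots,s_4$ whose third label is $3$ and whose fourth label is at most $4$.} Let $s_2$ be the second neighbour of $s_1$, and write $\alpha_i=\alpha_{s_i}$. If $s_2$ had two further neighbours, all weights at $s_2$ would be at least $\sqrt2$ by Step 1. Their simple roots and $\alpha_0$ would be the leaves of a wide claw with centre $s_2(\alpha_1)$. So there is a path $s_0,\dots,s_4$. Let $d,e_1,e_2,e_3$ be its weights.

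If $e_2>1$, then by \eqref{eq:omega} the root $\gamma=s_3s_2(\alpha_1)=\alpha_1+e_1\alpha_2+e_1e_2\alpha_3$ is the centre of a claw with leaves $\alpha_0,\alpha_2,\alpha_4$ and weights
$$\big(d,\ e_1(e_2^2-1),\ e_1e_2e_3\big).$$
It is wide unless the path is $\widetilde F_4$. Hence $e_2=1$. If $e_3\ge\varphi$, the same leaves and the centre $s_3s_4(\gamma)=\alpha_1+e_1\alpha_2+e_1e_3^2\alpha_3+e_1e_3\alpha_4$ form a wide claw with weights
$$\big(d,\ e_1(e_3^2-1),\ e_1e_3(e_3^2-2)\big).$$
Hence $e_3\le\sqrt2$.

\medskip
\noindent\textit{Step 3: proof of (c).} Take a longest path in $\Gamma$ of odd length whose first, third, fifth, \dots\ edges are odd. Its vertices have degree at most two, and by Step 2 at most two vertices lie beyond either end. So $\Gamma$ is a path, with consecutive labels $m_1,\dots,m_{n-1}$, and there is a residue class $O$ modulo $2$ such that $m_i$ is odd for all $i\in O$ with $2\le i\le n-2$. Call these indices inner.

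As $n\ge9$, each index outside $O$ is at distance three from an inner one, and each inner index is at distance two from another one. Step 2 gives $m_i\le4$ for $i\notin O$, and $m_i=3$ for inner $i$. Suppose that $1\in O$. Then $m_3=m_5=3$, and $m_4=4$ would produce $\widetilde F_4$ or $\widetilde C_3$. So $m_4=3$, and Step 2 gives $m_2=3$ and $m_1\le4$. The same applies at the other end. Thus all labels are at most $4$, and no two adjacent edges have label $4$. Since $\widetilde F_4$ and the diagrams $\widetilde C_l$ with $l\ge3$ are excluded, $\Gamma$ is $A_n$ or $B_n$, a contradiction.
\end{proof}

The number of orbits can grow exponentially with the rank.

\begin{Corollary}
For each $m\ge1$ there is a simply-laced tree with $6m+1$ vertices whose Coxeter group contains a quasi-Coxeter element $w$ with at least $2^m$ Hurwitz orbits on $\Red_T(w)$.
\end{Corollary}

\begin{proof}
Take $m$ stars with five leaves each, and join a new vertex $s$ to one leaf of every star. By Theorem \ref{th:main1} the group of the $i$-th star has an ambiguous element $w_i$. Put $w=w_1\cdots w_ms$. Choosing one of the two decompositions of each $w_i$ gives $2^m$ elements of $\Red_T(w)$. By Lemma \ref{le:extreme} and Theorem \ref{th:dyer}(c) the subgroups they generate have pairwise different canonical sets.
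\end{proof}

\section{Inequivalent generating decompositions}\label{sec:inequivalent}

We prove Theorem \ref{th:main3} in two steps. First we find one reflection which generates $P$ both with $G$ and with $K$. Then we use the free factor to keep $G$ and $K$ apart along the Hurwitz orbits.

Let $s_0,\dots,s_4$ be the simple reflections of $P$ in their order along the path. The last four generate a group of type $F_4$. In orthonormal coordinates we have
$$\alpha_1=\ve_2-\ve_3,\quad\alpha_2=\ve_3-\ve_4,\quad\alpha_3=\sqrt2\,\ve_4,\quad\alpha_4=(\ve_1-\ve_2-\ve_3-\ve_4)/\sqrt2,$$
and $(\alpha_0\mid x)=-\sqrt2\,(\ve_1+\ve_2\mid x)$ for $x$ in their span. The roots
$$\gamma_0=\ve_2-\ve_3,\qquad\gamma_1=\ve_1-\ve_2,\qquad\gamma_2=\sqrt2\,\ve_3,\qquad\gamma_3=\alpha_0$$
form a claw with $(d,a,e)=(1,\sqrt2,\sqrt2)$. We use the notation of Section \ref{sec:four} and put $t=s_4$.

\begin{Lemma}\label{le:both}
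One has $\langle G,t\rangle=\langle K,t\rangle=P$.
\end{Lemma}

\begin{proof}
The group $\langle r_0,r_1,r_2\rangle$ consists of the signed permutations of the first three coordinates, and $t(\gamma_1)=\ve_3+\ve_4$. So $\langle G,t\rangle$ contains all signed permutations of four coordinates, among them $s_1,s_2,s_3$. It also contains $s_0$ and $s_4$, and thus equals $P$.

The root $\alpha_4$ is orthogonal to $\gamma_0$, to $k(\gamma_0)=\ve_1+\ve_3$ and to $\gamma_3$. Hence $t$ and $t'=ktk$ commute with $r_0$ and $r_3$, and $t'=btb\in\langle K,t\rangle$. By \eqref{eq:reflections} the group $H=r_3\langle K,t\rangle r_3$ therefore contains $t$, $t'$, $x_1$ and $x_2r_3x_2$. So $bHb$ contains $t'$, $t$, $r_1$, and with them $r_1t'r_1=r_2tr_2$. Since $(\alpha_4\mid\gamma_2)=-1$, the product $tr_2$ has order three, whence $r_2\in bHb$. This means $x_2\in H$, and it follows that $r_3\in H$. Thus $H=\langle K,t\rangle$. This group contains $b$, hence $r_1$ and $r_2$, and finally $r_0\in\langle r_1,s_{\beta_1}\rangle$. So it contains $G$.
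\end{proof}

The next lemma uses the description of Hurwitz orbits by simple loops in a punctured disc, which goes back to Artin; see \cite{Bes06} for its use in the dual approach. Let $y$ be the generator of the second free factor of $W=P*\mathbb Z/2\mathbb Z$.

\begin{Lemma}\label{le:freeze}
Let $(t_1,\dots,t_m)$ be a reduced reflection decomposition of $u\in P$, where $u^2\ne1$, and let $t\in P$ be a reflection. If an element of $P$ is an entry of a tuple in the Hurwitz orbit of
$$(t_1,\dots,t_m,\ uytyu^{-1},\ y),$$
then it lies in $\langle t_1,\dots,t_m\rangle$.
\end{Lemma}

\begin{proof}
Take a disc with $m+2$ punctures in a horizontal row and a base point at the bottom of its boundary. Its fundamental group is free on the standard loops $\xi_1,\dots,\xi_{m+2}$, which run straight to a puncture and around it, and whose product is the boundary loop. Let $\psi$ be the homomorphism to $W$ sending $\xi_i$ to the $i$-th entry of our tuple. Braids act by homeomorphisms of the punctured disc fixing the boundary. So every entry of a tuple in the orbit is $\psi(\ell)$ for a simple loop $\ell$.

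Cut off thin neighbourhoods of the vertical rays going up from the last two punctures, along disjoint arcs $c$ and $c'$ respectively. What remains is a disc $X$ containing the base point and the first $m$ punctures. Isotope $\ell$ so that it crosses $c\cup c'$ as few times as possible. Then each piece of $\ell$ outside $X$ passes once around a puncture. Closing up the pieces with segments of $c,c'$ and the stems of $\xi_{m+1},\xi_{m+2}$, we obtain
$$\psi(\ell)=k_0z_1k_1\cdots z_jk_j,\qquad z_i\in\{uytyu^{-1},\,y\},\quad k_i\in\langle t_1,\dots,t_m\rangle,$$
where the $k_i$ come from the pieces inside $X$.

A simple closed curve in $X$ around $l$ punctures represents, up to conjugation and inversion, the product of the first $l$ entries of a tuple Hurwitz equivalent to $(\xi_1,\dots,\xi_m)$. Its image under $\psi$ has reflection length $l$ in $P$, because $(t_1,\dots,t_m)$ is reduced.

Let $0<i<j$. If both ends of the $i$-th piece lie on the same arc, the piece forms a simple closed curve with a segment of that arc. By minimality this curve surrounds a puncture, so $k_i\ne1$. If the piece runs from $c'$ to $c$, close it along the part of $\partial X$ which avoids the base point. This closing path is homotopic to the one through the two stems. So $k_i$ has reflection length $l\le m$, where $l$ is the number of punctures surrounded. If $l=m$, the piece is homotopic to the other part of $\partial X$, and $k_i=t_1\cdots t_m=u$. Since $u^{-1}$ has length $m$ and differs from $u$, we get $k_iu\ne1$ in either case. By inversion, $u^{-1}k_i\ne1$ for a piece from $c$ to $c'$.

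In the above expression for $\psi(\ell)$, any two consecutive letters $y$ are thus separated by a non-trivial element of $P$, namely by $t$, $k_i$, $u^{-1}k_iu$, $k_iu$ or $u^{-1}k_i$. By the normal form in a free product, $\psi(\ell)\in P$ forces $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main3}]
Put $u=s_{\beta_4}s_{\beta_1}s_{\beta_2}s_{\beta_3}$. By Lemma \ref{le:identity} we have $u=t_1t_2t_3t_4$ with reflections $t_i$ which generate $G$ and are conjugate to $r_2,r_3,r_0,r_0$. Consider
$$(t_1,t_2,t_3,t_4,\ uytyu^{-1},\ y)\qquad\text{and}\qquad(s_{\beta_4},s_{\beta_1},s_{\beta_2},s_{\beta_3},\ uytyu^{-1},\ y).$$
These tuples have the same product. Each generates a group containing $u$ and $y$, hence $t$. By Lemma \ref{le:both} both generate $W$, and by Lemma \ref{le:reduced} both are reduced. The first four entries of the second tuple are conjugate to $r_3,r_1,r_2,r_1$. As $r_0$ and $r_1$ are conjugate, the multisets of conjugacy classes agree.

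The element $u$ is a product of distinct Coxeter generators of $K$, and $u^{-1}$ contains the non-commuting generators $s_{\beta_3}$ and $s_{\beta_4}$ in the opposite order. So $u\ne u^{-1}$ by Matsumoto's theorem. By Lemma \ref{le:freeze}, all entries from $P$ in the orbit of the second tuple lie in $K$. But $K\ne G$, so some $t_i$ does not lie in $K$.
\end{proof}

\begin{remark}
Some hypotheses in Theorems \ref{th:main1} and \ref{th:main2} are needed, because there are irreducible groups, neither finite nor affine, in which all quasi-Coxeter elements have one orbit. For example, let all $m_{st}$ with $s\ne t$ be infinite. Any $n$ reflections which generate $W$ are then the images of $S$ under a surjective endomorphism. This is an automorphism, since finitely generated linear groups are Hopfian, and it preserves $T$ by Theorem \ref{th:dyer}(b). So transitivity follows from \cite{IS10}.

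We have not determined all Coxeter groups with this property. In particular we do not know whether Theorem \ref{th:main1} remains true without three commuting simple reflections, for instance for complete graphs, nor whether a right-angled group can contain an ambiguous element.
\end{remark}

\begin{example}
Let $W$ have type $E_{10}$. Number the simple roots of the long arm $\alpha_{-1},\alpha_0,\alpha_1,\alpha_2,\alpha_3,\dots$, starting at its end. Removing $\alpha_{-1}$ leaves $\widetilde E_8$, with null root $\delta$, and removing also $\alpha_0$ leaves $E_8$. As the lattice $E_8$ is unimodular, some translation in $W(\widetilde E_8)$ sends $\alpha_2$ to $\alpha_2+2\delta$ and fixes the other simple roots of $E_8$. Hence
$$\gamma_0=\alpha_2+2\delta,\qquad\gamma_1=\alpha_1,\qquad\gamma_2=\alpha_{-1},\qquad\gamma_3=\alpha_3$$
is a primitive claw with $(d,a,e)=(1,2,1)$. We find
$$\begin{aligned}
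\beta_1&=\gamma_0+\gamma_1,\\
\beta_2&=2\gamma_0+\gamma_2,\\
\beta_3&=3\gamma_0+2\gamma_2+3\gamma_3,\\
\beta_4&=36\gamma_0+12\gamma_1+18\gamma_2+35\gamma_3,
\end{aligned}
\qquad\quad
\big((\beta_i\mid\beta_j)\big)=\begin{pmatrix}2&0&-4&-23\\0&2&-4&-58\\-4&-4&2&-3\\-23&-58&-3&2\end{pmatrix}.$$
This matrix has determinant $-8$, as does the Gram matrix of the claw. So the $\beta_i$ and the $\gamma_i$ span the same lattice, and the roots $\beta_1,\dots,\beta_{10}$ from the proof of Theorem \ref{th:transfer} form a basis of the root lattice of $E_{10}$. Nevertheless their reflections generate a proper subgroup of $W$. In a finite simply-laced group this cannot happen \cite[Theorem 1.1]{BW18}, and that fact is a key ingredient of the proof in \cite{Weg20}.
\end{example}

\end{document}
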